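\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\E}{\mathbb{E}}

\title{On ternary code pairs with a prescribed Hamming distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A conjecture of Ahlswede from 1987 gives a formula for the maximum of $|\cA||\cB|$ over codes $\cA, \cB \subset \{0,1,2\}^n$ such that every word of $\cA$ has Hamming distance $d$ from every word of $\cB$. We prove this conjecture for all $d$ once $n$ exceeds an absolute constant. The maximum is then $\binom{n}{d}2^d$, and for $0<d<n$ it is attained only by a single word together with the sphere around it. The proof turns the orthogonality of the two codes into an entropy identity, whose terms are estimated by inequalities of Littlewood--Offord type.
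\end{abstract}

\section{Introduction}

Two non-empty codes $\cA, \cB \subset \{0, \ldots, q-1\}^n$ form an {\it $(n,d)$-pair} if every $a \in \cA$ and every $b \in \cB$ differ in exactly $d$ coordinates. Such pairs are the monochromatic rectangles of the Hamming distance function, so bounds on $|\cA||\cB|$ give lower bounds on its communication complexity. Their study began with the following theorem of Ahlswede, El Gamal and Pang \cite{aep}.

\begin{theorem}\label{thm_aep}
Every binary $(n,d)$-pair satisfies $|\cA||\cB| \le 4^{\lfloor n/2 \rfloor}$.
\end{theorem}

Equality is obtained by concatenating copies of the pair $(\{00, 11\}, \{01, 10\})$. Other proofs and extensions were given by Delsarte and Piret \cite{dp} and by Hall and van Lint \cite{hvl}. The hypothesis was later weakened to a condition on four words \cite{am, acz}, and to a condition on the parity of the distances \cite{az}.

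Let $M_q(n,d)$ be the maximum of $|\cA||\cB|$ over $q$-ary $(n,d)$-pairs. Ahlswede \cite{ahlswede} determined this function for $q=2, 4, 5$, and conjectured its value for $q=3$ and for $q \ge 6$ (see also \cite{ab}). Over three letters there are two basic constructions. A single word and the sphere of radius $d$ around it give $\binom{n}{d}2^d$. The words $000, 111, 222$ and the six permutations of $012$ form a $(3,2)$-pair with product $18$, whereas the sphere gives only $12$. Ahlswede conjectured that a concatenation of these is always optimal.

\begin{conjecture}\label{conj}
For all $0 \le d \le n$,
$$M_3(n,d)=\max_{\ell} \ 18^{\ell} \binom{n-3\ell}{d-2\ell} 2^{d-2\ell},$$
where $\ell$ ranges over the integers with $0 \le \ell \le \min\{d/2, n-d\}$.
\end{conjecture}

The best general upper bound that we know of is $M_3(n,d) \le 3^n$, from \cite{am}. For $d=2n/3$ it exceeds the conjectured value by a factor of order $\sqrt{n}$. Our main result settles Conjecture \ref{conj} for all but finitely many $(n,d)$, and identifies the optimal pairs.

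\begin{theorem}\label{thm_main}
There is an absolute constant $n_0$ such that for all $n \ge n_0$ and all $0 \le d \le n$,
$$M_3(n,d)=\binom{n}{d}2^d.$$
If moreover $0<d<n$, then in every optimal pair one code is a single word and the other is the sphere of radius $d$ around it.
\end{theorem}

The right side in Conjecture \ref{conj} lies between $\binom{n}{d}2^d$ and $M_3(n,d)$, so the conjecture follows for $n \ge n_0$. We do not settle the lengths $n<n_0$. Theorem \ref{thm_main} also gives the ternary counterpart of Theorem \ref{thm_aep}:
$$\max_d M_3(n,d)=(1+o(1))\frac{3^{n+1}}{2\sqrt{\pi n}}.$$

The closest earlier argument is that of Alon and Lubetzky \cite{al}, who determined the largest pairs of set families with all cross-intersections of size $\ell$, for large $\ell$. We use two ideas found in their proof: triangulating two orthogonal families from opposite ends of the ground set, and applying the Littlewood--Offord lemma to the resulting equations. Here both steps are carried out in terms of entropy, which lets us compare a pair directly with a sphere of any radius. We also use Ahlswede's method \cite{ahlswede} of deleting a coordinate according to its letter frequencies.

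In Section \ref{sec_entropy} we prove the entropy identity. In Section \ref{sec_central} we treat distances close to $2n/3$, which is the main case. In Section \ref{sec_all} we treat the other distances and complete the proof.

\section{An entropy proof of a weaker bound}\label{sec_entropy}

We first give a short argument that proves Theorem \ref{thm_main} up to a factor $O(\sqrt{d})$. The later sections recover this factor from the terms that the argument discards.

Let $Q=\{0,1,2\}$. For $I \subset [n]$, we write $a_I$ and $\cA_I$ for the projections of a word and of a code to $Q^I$. The set of coordinates in which two words $a, b$ differ is denoted by $S(a,b)$. All logarithms are natural. The {\it ratio} of an $(n,d)$-pair is
$$r(\cA, \cB)=\frac{|\cA||\cB|}{\binom{n}{d}2^d}.$$

Let $e_0, e_1, e_2$ be the standard basis of $\mathbb{R}^3$. We call a pair of codes {\it orthogonal} if
\begin{equation}\label{eq_orth}
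\sum_{i} \langle e_{a_i}-e_{a'_i},\ e_{b_i}-e_{b'_i} \rangle=0 \qquad \text{for all } a, a' \in \cA \text{ and } b, b' \in \cB.
\end{equation}
Every $(n,d)$-pair is orthogonal, since $\sum_i \langle e_{a_i}, e_{b_i} \rangle=n-d$. For fixed $a, a' \in \cA$, put $u_i(y)=\langle e_{a_i}-e_{a'_i}, e_y \rangle$. Then \eqref{eq_orth} says that $\sum_i u_i(b_i)$ is the same for all $b \in \cB$. We call this the {\it equation of $(a,a')$}. If $a_i=a'_i$, then $u_i$ is zero. Otherwise, because there are only three letters, $u_i$ is a bijection from $Q$ to $\{-1,0,1\}$, with $u_i(a_i)=1$ and $u_i(a'_i)=-1$. Thus the $i$-th term of \eqref{eq_orth} is non-zero exactly when $i \in S(a,a') \cap S(b,b')$, and we obtain the following lemma.

\begin{lemma}\label{lem_one}
In an orthogonal pair, $|S(a,a') \cap S(b,b')| \neq 1$ for all $a,a' \in \cA$ and $b,b' \in \cB$.
\end{lemma}

For a random variable $Z$ with entropy $H(Z)$ and a positive measure $\nu$ on a finite set, let $D(Z \| \nu)=-H(Z)-\E \log \nu(Z)$. We use two standard consequences of the log-sum inequality (see \cite{ct}). If $Z$ always lies in a set $E$, then
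\begin{equation}\label{eq_support}
D(Z \| \nu) \ge -\log \nu(E).
\end{equation}
If $\nu$ has total mass at most $1$, then $D(Z\|\nu) \ge 0$, and for every non-empty set $E$,
\begin{equation}\label{eq_event}
D(Z \| \nu) \ge -\Pr(Z \in E) \log \nu(E)-\log 2.
\end{equation}

Fix $0<p<1$. For $x, y \in Q$, let $K(x,y)=1-p$ if $x=y$ and $K(x,y)=p/2$ otherwise. Each word $a$ defines a product probability measure $\mu_a(b)=\prod_i K(a_i, b_i)$, and we use the same symbol for its marginals. The {\it deficit} of two independent random words $X, Y$ is
$$\Delta(X,Y)=-\E \log \mu_X(Y)-H(X)-H(Y).$$
It is symmetric in $X$ and $Y$, and it equals $D((X,Y) \| \omega)$ for the measure $\omega(a,b)=\mu_a(b)$.

Now fix a linear order of the coordinates. For $a \in \cA$, let $J(a)$ be the set of all $j$ such that some word of $\cA$ agrees with $a$ before $j$ and differs from it at $j$. These are the {\it branching coordinates} of $a$. Put
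$$[a]=\{y \in Q^n: y_{J(a)}=a_{J(a)}\}, \qquad \nu_b(a)=\mu_b([a])=\prod_{j \in J(a)} K(a_j, b_j).$$
Two distinct words of $\cA$ first differ at a coordinate that is branching for both. So the sets $[a]$ are pairwise disjoint, and $\nu_b$ is a measure on $\cA$ of total mass at most $1$.

\begin{lemma}\label{lem_split}
Let $X,Y$ be independent random words whose ranges $\cA, \cB$ form an orthogonal pair, and let $J_{\cA}=\bigcup_{a \in \cA} J(a)$. The words of $\cA$ are determined by their letters in $J_{\cA}$, and the words of $\cB$ by their letters outside $J_{\cA}$. Moreover $\Delta(X,Y)=\Delta_1+\Delta_2$, where
$$\Delta_1=\sum_{b \in \cB} \Pr(Y=b)\, D(X \| \nu_b), \qquad \Delta_2=\sum_{a \in \cA} \Pr(X=a)\, \delta(a),$$
and $\delta(a)=D(Y_{[n] \setminus J(a)} \| \mu_a)$. All these terms are non-negative.
\end{lemma}

\begin{proof}
The statement about $\cA$ was observed above. By Lemma \ref{lem_one}, the last coordinate in which two words of $\cB$ differ cannot lie in $J_{\cA}$. This proves the statement about $\cB$, and shows that $H(Y_{[n] \setminus J(a)})=H(Y)$ for every $a$. Hence
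\begin{align*}
\Delta_1&=-H(X)-\E \sum_{i \in J(X)} \log K(X_i, Y_i),\\
\Delta_2&=-H(Y)-\E \sum_{i \notin J(X)} \log K(X_i, Y_i),
\end{align*}
and these add up to $\Delta(X,Y)$. Each measure $\nu_b$ or $\mu_a$ has mass at most $1$, so the terms are non-negative.
\end{proof}

Whenever $(\cA, \cB)$ is an $(n,d)$-pair with $0<d<n$, we take $p=d/n$ and let $X,Y$ be uniform on $\cA, \cB$. Let $\gamma_N$ be the largest probability in the binomial distribution with parameters $N$ and $p$. For $N=n$ it is attained at $d$, so
\begin{equation}\label{eq_ratio}
e^{-\Delta(X,Y)}=|\cA||\cB|(p/2)^d(1-p)^{n-d}=\gamma_n\, r(\cA, \cB).
\end{equation}
By Chebyshev's inequality, this distribution has mass at least $3/4$ within distance $2\sqrt{d}$ of $d$. There are at most $5\sqrt{d}$ integers in this range, so $\gamma_n \ge 1/(7\sqrt{d})$. Since $\Delta(X,Y) \ge 0$, we already get
$$M_3(n,d) \le 7\sqrt{d}\, \binom{n}{d}2^d.$$

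To do better, call a coordinate {\it active} if neither $\cA$ nor $\cB$ is constant on it. The other coordinates contribute nothing to \eqref{eq_orth}, so the projection of an orthogonal pair to its active coordinates is again orthogonal.

\begin{lemma}\label{lem_core}
Let $(\cA, \cB)$ be an $(n,d)$-pair with $0<d<n$, let $C$ be its set of active coordinates, and let $m=|C|$. Then
$$r(\cA, \cB) \le e^{-\Delta(X_C, Y_C)} \min \left\{ \frac{n+1}{n-m+1},\ 7\sqrt{d} \right\}.$$
If $m=0$, then $r(\cA,\cB) \le 1$, with equality only for a word and the sphere around it.
\end{lemma}

\begin{proof}
Fix $a_C$ and $b_C$, at distance $k$, say. At each coordinate outside $C$, one of the letters $a_i, b_i$ is prescribed, so they can agree in at most one way and disagree in at most two. Hence there are at most $\binom{n-m}{d-k}2^{d-k}$ ways to complete the two words. The weights $\prod_{i \notin C}K(a_i,b_i)$ of these completions add up to at most $\gamma_{n-m}$. The chain rule for entropy and \eqref{eq_support} give
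$$\Delta(X,Y) \ge \Delta(X_C, Y_C)-\log \gamma_{n-m}.$$
By \eqref{eq_ratio}, it remains to bound $\gamma_{n-m}/\gamma_n$, which is clearly at most $7\sqrt{d}$. The binomial probabilities $\pi_N(k)$ satisfy
$$\pi_N(k)=\frac{k+1}{N+1}\pi_{N+1}(k+1)+\frac{N+1-k}{N+1}\pi_{N+1}(k).$$
Thus $\gamma_N \le \frac{N+2}{N+1}\gamma_{N+1}$, and $\gamma_{n-m}/\gamma_n \le (n+1)/(n-m+1)$.

If $m=0$, the count of completions shows that $r(\cA,\cB) \le 1$, and that in case of equality every $d$-subset of $[n]$ occurs as some $S(a,b)$. Suppose both codes have at least two words, and let $T$ be the set of coordinates on which $\cA$ is not constant. Then $\emptyset \neq T \neq [n]$. The number $|S(a,b) \cap T|$ does not depend on $b$, and $|S(a,b) \setminus T|$ does not depend on $a$. Their sum is $d$, so both are constant. Since $0<d<n$, some $d$-subset does not occur. Therefore equality forces one code to be a single word, and the other to be the whole sphere.
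\end{proof}

\section{On distances close to $2n/3$}\label{sec_central}

Throughout this section we assume that $0.65 \le p \le 0.7$, so that all values of $K$ lie between $0.3$ and $0.35$. Together with Lemma \ref{lem_core}, the next theorem proves Theorem \ref{thm_main} in this range.

\begin{theorem}\label{thm_central}
If $n$ is sufficiently large and $0.65n \le d \le 0.7n$, then every $(n,d)$-pair with an active coordinate has ratio at most $0.98$.
\end{theorem}

When few coordinates are active, a constant deficit is enough. When many are active, the deficit has to exceed $\frac12 \log n$. In that case we will find one long equation, which contributes about $\frac12 \log n$, and then a second source of deficit. We begin with the constant bound.

\begin{lemma}\label{lem_const}
Let $X,Y$ be independent random words of positive length, whose ranges $\cA,\cB$ form an orthogonal pair with all coordinates active. Then $e^{-\Delta(X,Y)} \le 0.735$.
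\end{lemma}

\begin{proof}
Choose distinct $a,a' \in \cA$ at minimum distance. Let $I=S(a,a')$, and let $P$ be its complement. Since all coordinates are active, Lemma \ref{lem_one} gives $|I| \ge 2$. By the chain rule,
$$\Delta(X,Y)=\E_z\, \Delta\big(X_P,\, (Y_P \mid Y_I=z)\big)+\E_w\, \Delta\big((X_I \mid X_P=w),\, Y_I\big),$$
where $z$ and $w$ are distributed as $Y_I$ and $X_P$. The pairs in the first term are orthogonal, so that term is non-negative by Lemma \ref{lem_split}. Let $\cA^w \subset Q^I$ be the range of $(X_I \mid X_P=w)$. By \eqref{eq_support}, it is enough to show that
$$\sum_{v \in \cA^w} \mu_v(\cB_I) \le 0.735.$$

By minimality, distinct words of $\cA^w$ differ in every coordinate of $I$, so $|\cA^w| \le 3$. The equation of $(a,a')$ determines one letter of a word of $\cB_I$ from the others. Hence $\mu_v(\cB_I) \le 0.35$, which settles the case $|\cA^w| \le 2$. If $|\cA^w|=3$, rename the letters in each coordinate so that $\cA^w$ consists of the three constant words. Their equations show that all words of $\cB_I$ have the same number of occurrences of each letter. Given all but two letters of such a word, there are at most two ways to complete it. So the sum is at most $3 \cdot 2 \cdot 0.35^2=0.735$.
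\end{proof}

We need only the following elementary form of the Littlewood--Offord lemma.

\begin{lemma}\label{lem_lo}
Suppose each of $N \ge 1$ independent random variables takes each of the values $-1,0,1$ with probability at least $0.3$. Let $N_+$ and $N_-$ count the variables equal to $1$ and to $-1$. Then, uniformly in $k$ and $l$,
$$\Pr(N_+-N_-=k)=O(N^{-1/2}) \qquad \text{and} \qquad \Pr(N_+=k,\ N_-=l)=O(N^{-1}).$$
\end{lemma}

\begin{proof}
Each variable can be generated so that with probability $0.6$ it is a uniform random sign. Except with probability $e^{-\Omega(N)}$, at least $N/2$ variables are generated in this way. Condition on which these are and on the values of the others. The first bound then follows from Stirling's formula for the largest binomial coefficient. For the second, generate each variable so that with probability $0.9$ it is uniform on $\{-1,0,1\}$, and use that every trinomial coefficient of order $M$ is $O(3^M/M)$.
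\end{proof}

The next lemma produces the long equation.

\begin{lemma}\label{lem_block}
In the setting of Lemma \ref{lem_split}, suppose $n \ge 2$ and $\Delta(X,Y) \le \log n$. Let $N(a)$ be the number of active coordinates outside $J(a)$. With probability at least $0.99$, the word $a=X$ has the following property. There are a partition $[n] \setminus J(a)=R \cup I$ with $|I| \ge N(a)/(600 \log n)$, bijections $u_i: Q \rightarrow \{-1,0,1\}$ with $u_i(a_i)=1$ for $i \in I$, and a function $f$, such that
\begin{equation}\label{eq_long}
\Big| \sum_{i \in I} u_i(b_i)-f(b_R) \Big| \le 1 \qquad \text{for all } b \in \cB.
\end{equation}
\end{lemma}

\begin{proof}
Fix $a \in \cA$. Call $j \in J(a)$ {\it binary} or {\it ternary} according as two or three letters occur at $j$ among the words of $\cA$ that agree with $a$ before $j$. List the other words of $\cA$ as $a^1, a^2, \ldots$, so that the first elements $j_k$ of the sets $S(a,a^k)$ form a non-increasing sequence. The values of this sequence are the elements of $J(a)$. Call $k$ {\it leading} if it is the first index with its value of $j_k$. We arrange the list so that if $k$ is leading and $j=j_k$ is ternary, then $j_{k+1}=j$ and $a^{k+1}_j \neq a^k_j$. Put
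$$U_k=S(a,a^1) \cup \cdots \cup S(a,a^k), \qquad W_k=U_k \setminus J(a), \qquad I_k=W_k \setminus W_{k-1},$$
with $U_0=W_0=\emptyset$. The {\it blocks} $I_k$ cover all active coordinates outside $J(a)$.

Every element of $J(a)$ after $j_k$ lies in $U_{k-1}$. Hence $U_k \setminus U_{k-1}$ equals $I_k \cup \{j_k\}$ if $k$ is leading, and $I_k$ otherwise. For $b \in \cB$, the equation of $(a,a^k)$ determines $b_{j_k}$ from the other letters of $b_{U_k}$. By induction, $b_{U_k}$ is a function of $b_{W_k}$. Consequently the equation of $(a,a^k)$ expresses $\sum_{i \in I_k}u_i(b_i)$ as a function of $b_{W_{k-1}}$, up to the single term $u_{j_k}(b_{j_k})$ when $k$ is leading. So every block satisfies \eqref{eq_long}. By Markov's inequality, it now suffices to show that the expected number of non-empty blocks is at most $6\Delta(X,Y)$.

We divide the non-empty blocks $I_k$ into four types:
\begin{itemize}
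\item[(a)] $k$ is not leading;
\item[(b)] $k$ is leading, $j_k$ is ternary, and $I_{k+1}=\emptyset$;
\item[(c)] $k$ is leading, $j_k$ is ternary, and $I_{k+1} \neq \emptyset$;
\item[(d)] $k$ is leading and $j_k$ is binary.
\end{itemize}

Let $I_k$ have type (a) or (b), and let $i \in I_k$. We claim that words of $\cB$ that agree on $W_k \setminus \{i\}$ take at most two values at $i$. For type (a), the equation of $(a,a^k)$ leaves only one value. For type (b), suppose three such words take all three values, and write $j=j_k$. They agree on $U_{k+1} \setminus \{i,j\}$. By the equation of $(a,a^k)$, the sum $u_i(b_i)+u_j(b_j)$ is the same for the three words. Its first term takes all of the values $-1,0,1$, so the sum is $0$. Thus the three words also take all three values at $j$, and the one with $b_i=a_i$ has $b_j=a^k_j$. Now let $u'_i, u'_j$ be the corresponding functions for $(a,a^{k+1})$. The sum $u'_i(b_i)+u'_j(b_j)$ is again constant, and its second term takes all three values, so it too is $0$. In particular $u'_i$ is not the zero function, and the word with $b_i=a_i$ has $b_j=a^{k+1}_j$. This contradicts $a^{k+1}_j \neq a^k_j$ and proves the claim.

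Reveal a $\mu_a$-random word block by block. By the claim, at each block of type (a) or (b), the conditional probability that the revealed letters still agree with some word of $\cB$ is at most $0.7$. If there are $s(a)$ such blocks, then $\mu_a(\cB_{[n] \setminus J(a)}) \le 0.7^{s(a)}$. Since $\log(1/0.7)>1/3$, inequality \eqref{eq_support} gives $s(a) \le 3\delta(a)$. Each block of type (c) is followed by one of type (a). So the expected number of blocks of the first three types is at most $6\Delta_2$.

Finally, let $t(a)$ be the number of binary coordinates in $J(a)$, and fix $b \in \cB$. Generate a word of $\cA$ letter by letter, choosing among the available letters at $j$ with probabilities proportional to $K(\cdot, b_j)$. The probability of obtaining $a$ is at least $0.7^{-t(a)}\nu_b(a)$. These numbers therefore add up to at most $1$, which gives $D(X \| \nu_b) \ge \E\, t(X)/3$. Hence the expected number of blocks of type (d) is at most $3\Delta_1$, and the total is at most $6\Delta(X,Y)$.
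\end{proof}

\begin{lemma}\label{lem_many}
Let $n$ be sufficiently large and $0.65n \le d \le 0.7n$. If an $(n,d)$-pair has at least $n/4$ active coordinates, then $\Delta(X,Y) \ge 0.55 \log n$.
\end{lemma}

\begin{proof}
Suppose that $\Delta(X,Y)<0.55 \log n$. By Lemma \ref{lem_one}, the set $J_{\cA}$ for the usual order is disjoint from the set $J_{\cB}$ for the reverse order. So one of them misses at least half of the active coordinates. By symmetry we may assume that it is $J_{\cA}$, and then $N(a) \ge n/8$ for all $a \in \cA$. Since $\E\, \delta(X) \le \Delta(X,Y)$, some word $a^*$ has the property in Lemma \ref{lem_block} and also satisfies
\begin{equation}\label{eq_star}
\delta(a^*) \le \Delta(X,Y)/0.99 \le 0.56 \log n.
\end{equation}
Put $J=J(a^*)$, and fix $R, I, u_i, f$ as in that lemma, so that $|I| \ge n^{1-o(1)}$.

\medskip
\noindent {\it Case 1: at most $n^{0.4}$ coordinates of $J$ are active.} Here the distance to $a^*$ supplies a second equation. The code $\cA$ is not constant on any coordinate of $J$, so $\cB$ is constant on the inactive ones. Thus the number of coordinates of $J$ in which a word $b \in \cB$ agrees with $a^*$ takes at most $n^{0.4}+1$ values. The total number of agreements is $n-d$. Hence, once $b_R$ is given, the number $N_+$ of indices $i \in I$ with $u_i(b_i)=1$ takes at most $n^{0.4}+1$ values. By \eqref{eq_long}, each of them leaves at most three values for the number $N_-$ of indices with $u_i(b_i)=-1$. Lemma \ref{lem_lo} now gives
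$$\mu_{a^*}(\cB_{R \cup I})=O(n^{0.4}/|I|) \le n^{-0.6+o(1)}.$$
By \eqref{eq_support}, this contradicts \eqref{eq_star}.

\medskip
\noindent {\it Case 2: more than $n^{0.4}$ coordinates of $J$ are active.} Reorder the coordinates so that $R$ comes first, then $I$, and then $J$. Apply Lemma \ref{lem_split} in this order with the roles of the two codes exchanged. We denote the resulting objects by $J'(b)$, $[b]$, $\nu'_a$, $\delta'(b)$, $\Delta'_1$ and $\Delta'_2$, so that $\Delta(X,Y)=\Delta'_1+\Delta'_2$. We will show that both terms are large.

The words of $\cB$ are determined by their letters in $R \cup I$, so $J'(b) \subset R \cup I$ for all $b \in \cB$. Hence more than $n^{0.4}$ active coordinates lie outside $J'(b)$. By Lemma \ref{lem_block}, with probability at least $0.99$ over $b=Y$, the projection $\cA_{[n] \setminus J'(b)}$ satisfies a condition of the form \eqref{eq_long} with at least $n^{0.4-o(1)}$ terms. For such $b$, its $\mu_b$-measure is at most $n^{-0.2+o(1)}$ by Lemma \ref{lem_lo}. Thus $\delta'(b) \ge (0.2-o(1))\log n$, and
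\begin{equation}\label{eq_second}
\Delta'_2 \ge 0.19 \log n.
\end{equation}

To bound $\Delta'_1$, let $g(b)=|(R \cup I) \setminus J'(b)|$. We have $\mu_{a^*}(b_{R \cup I}) \le 0.35^{g(b)}\nu'_{a^*}(b)$, and therefore
$$\delta(a^*) \ge D(Y \| \nu'_{a^*})+\log(1/0.35)\, \E\, g(Y) \ge \E\, g(Y).$$
By \eqref{eq_star}, the set $\cB^*=\{b \in \cB: g(b) \le 100 \log n\}$ contains $Y$ with probability at least $0.99$.

Suppose that $y \in [b]$ for some $b \in \cB^*$. Then $b_R$ is determined by $y_R$. Indeed, $R$ comes first in the order, so two words of $\cB$ that differ on $R$ first differ at a coordinate of $R$ that is branching for both. Also $y_I$ and $b_I$ differ in at most $g(b)$ places, so \eqref{eq_long} gives
$$\Big| \sum_{i \in I}u_i(y_i)-f(b_R) \Big| \le 1+200 \log n.$$
Thus, given $y_R$, the sum on the left is confined to $O(\log n)$ values. By Lemma \ref{lem_lo}, for every $a \in \cA$,
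$$\nu'_a(\cB^*)=\mu_a \Big( \bigcup_{b \in \cB^*}[b] \Big)=O\left(\frac{\log n}{\sqrt{|I|}}\right) \le n^{-1/2+o(1)}.$$
Now \eqref{eq_event} yields $\Delta'_1 \ge 0.49 \log n$. Together with \eqref{eq_second} this gives $\Delta(X,Y) \ge 0.68 \log n$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_central}]
Let $m \ge 1$ be the number of active coordinates. If $m \le n/4$, apply Lemma \ref{lem_const} to $X_C$ and $Y_C$. Lemma \ref{lem_core} then gives $r(\cA,\cB) \le 0.735 \cdot 4/3=0.98$. If $m>n/4$, then Lemma \ref{lem_many} and \eqref{eq_ratio} give $r(\cA,\cB) \le 7\sqrt{n} \cdot n^{-0.55}$, which tends to zero.
\end{proof}

\noindent \textbf{Remark.} Orthogonality alone is not enough for Lemma \ref{lem_many}. Take $\cA=\{0 \cdots 0,\ 1 \cdots 1\}$, and let $\cB$ consist of all words with equally many zeros and ones. This pair is orthogonal, and for $p=2/3$ its deficit is $\frac12 \log n+O(1)$. Such pairs are excluded in Case 1, the only place where the proof uses that the distance is constant.

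\section{Extension to all distances}\label{sec_all}

For the remaining distances, we show that either a coordinate can be deleted so that the ratio increases, or every active coordinate contributes to the deficit.

Let $(\cA, \cB)$ be an $(n,d)$-pair with $0<d<n$, and let $\alpha_i, \beta_i$ be the distributions of $X_i, Y_i$. We call the pair {\it irreducible} if for every active coordinate $i$ and every letter $y$,
\begin{equation}\label{eq_irred}
\beta_i(y)(1-\alpha_i(y)) \le 0.6p \qquad \text{and} \qquad \alpha_i(y)(1-\beta_i(y)) \le 0.6p.
\end{equation}
Otherwise we call it {\it reducible}.

\begin{lemma}\label{lem_reduce}
If $(\cA,\cB)$ is reducible, then there is an $(n-1,d-1)$-pair with ratio at least $1.2\, r(\cA,\cB)$.
\end{lemma}

\begin{proof}
By symmetry, suppose the first inequality in \eqref{eq_irred} fails. Keep the words $a \in \cA$ with $a_i \neq y$ and the words $b \in \cB$ with $b_i=y$, and delete coordinate $i$. Since $i$ is active, Lemma \ref{lem_one} shows that no two words of either code differ only at $i$. We therefore obtain an $(n-1,d-1)$-pair whose product is greater than $0.6p|\cA||\cB|$. The lemma follows from $\binom{n-1}{d-1}2^{d-1}=\frac{p}{2}\binom{n}{d}2^d$.
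\end{proof}

\begin{lemma}\label{lem_small}
If $n>16d^2$, then an irreducible $(n,d)$-pair has no active coordinate.
\end{lemma}

\begin{proof}
Suppose that the set $C$ of active coordinates is non-empty. Rename the letters so that $\beta_i(0) \ge 1/3$ for every $i \in C$. Since $p<1/16$, the two inequalities in \eqref{eq_irred} give in turn $1-\alpha_i(0) \le 2p$ and $1-\beta_i(0) \le 2p$. Define the support of a word to be the set of coordinates in $C$ where it is non-zero. The supports of $X$ and $Y$ have expected size at most $2pn=2d$. Any two words of the same code are at distance at most $2d$, so all supports have size at most $4d$.

Choose $a \in \cA$ and $b \in \cB$ that are both non-zero at some active coordinate. The support of $X$, or of $Y$, meets a given set of size at most $8d$ with probability at most $16dp<1$. So there is $a' \in \cA$ whose support misses that of $b$, and then $b' \in \cB$ whose support misses those of $a$ and $a'$. The quantity
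$$\phi(v,w)=\sum_{i \in C} \langle e_{v_i}-e_0,\ e_{w_i}-e_0 \rangle$$
is zero if the supports of $v$ and $w$ are disjoint, and positive otherwise. The left side of \eqref{eq_orth} thus equals
$$\phi(a,b)-\phi(a,b')-\phi(a',b)+\phi(a',b')=\phi(a,b)>0,$$
a contradiction.
\end{proof}

\begin{lemma}\label{lem_off}
Let $c=10^{-6}$. If an irreducible $(n,d)$-pair has $m$ active coordinates and $p \notin [0.65, 0.7]$, then $\Delta(X_C,Y_C) \ge cpm$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem_split} to $X_C$ and $Y_C$. By the subadditivity of entropy,
$$H(X_C)+H(Y_C) \le \sum_{i \in C} \max\{H(X_i), H(Y_i)\}.$$
By symmetry, it is enough to show for each $i \in C$ that
$$-\E \log K(X_i,Y_i)-H(X_i)=\sum_{y \in Q} \beta_i(y)\, D(X_i \| K_y) \ge cp,$$
where $K_y=K(\cdot, y)$. The inequality $\log x \le 2(\sqrt{x}-1)$ gives the standard bound $D(X_i \| K_y) \ge \|\sqrt{\alpha_i}-\sqrt{K_y}\|^2$, where the norm is Euclidean. Let $y$ be the most likely letter under $\beta_i$.

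If $\beta_i(y)>0.9$, then $1-\alpha_i(y) \le 2p/3$ by \eqref{eq_irred}. The two letters other than $y$ have total mass $p$ under $K_y$. Applying the triangle inequality on these two letters, we get
$$\beta_i(y)\, D(X_i \| K_y) \ge 0.9\big(\sqrt{p}-\sqrt{2p/3}\big)^2 \ge cp.$$
If $\beta_i(y) \le 0.9$, then another letter $y'$ has $\beta_i(y') \ge 0.05$. The terms for $y$ and $y'$ add up to at least
$$0.05 \cdot \frac12 \big\|\sqrt{K_y}-\sqrt{K_{y'}}\big\|^2=0.05\big(\sqrt{1-p}-\sqrt{p/2}\big)^2 \ge \frac{(1-3p/2)^2}{80}.$$
Since $|1-3p/2| \ge 1/40$, this is at least $c$.
\end{proof}

We can now combine the three ranges of $d$.

\begin{proof}[Proof of Theorem \ref{thm_main}]
For $d=0$, both codes consist of the same single word. For $d=n$, the two codes use disjoint sets of letters in each coordinate, so $|\cA||\cB| \le 2^n$. In both cases the ratio is at most $1$.

We claim that there is $n_1$ such that for $n \ge n_1$ and $0<d<n$, every irreducible $(n,d)$-pair with $m \ge 1$ active coordinates has ratio less than $1$. For $p \in [0.65,0.7]$ this follows from Theorem \ref{thm_central}. Otherwise, Lemma \ref{lem_small} shows that $d \ge \sqrt{n}/4$, so $d$ is large. If $m \le n/2$, Lemmas \ref{lem_core} and \ref{lem_off} give
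$$r(\cA,\cB) \le e^{-cdm/n}\left(1+\frac{2m}{n}\right) \le e^{(2-cd)m/n}<1.$$
If $m>n/2$, they give $r(\cA,\cB) \le 7\sqrt{d}\, e^{-cd/2}<1$. This proves the claim.

Let $\rho(n)$ be the largest ratio of a pair of length $n$, over all $d$. Spheres show that $\rho(n) \ge 1$. By Lemma \ref{lem_core}, pairs with no active coordinate have ratio at most $1$. The claim and Lemma \ref{lem_reduce} therefore imply
$$\rho(n) \le \max\{1,\ \rho(n-1)/1.2\} \qquad \text{for all } n \ge n_1.$$
Since $\rho(n_1)$ is finite, there is $n_0>n_1$ such that $\rho(n)=1$ for all $n \ge n_0-1$. This proves the formula for $M_3(n,d)$.

Finally, let $n \ge n_0$ and $0<d<n$. A reducible pair has ratio at most $\rho(n-1)/1.2<1$. So an optimal pair is irreducible, and by the claim it has no active coordinate. By Lemma \ref{lem_core}, it consists of a word and the sphere around it.
\end{proof}

\section{Concluding Remarks}

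We have shown that a word and a sphere form the largest ternary pair at any given distance, once the length is large. We close with some questions and limitations.

\begin{itemize}
\item Conjecture \ref{conj} remains open for $n<n_0$. Our $n_0$ is effective, but far too large for the remaining cases to be checked by computer. Some restriction on $n$ is needed in Theorem \ref{thm_main}: three copies of the $(3,2)$-pair give $18^3=5832$, while $\binom{9}{6}2^6=5376$. It would be interesting to know whether the formula $M_3(n,d)=\binom{n}{d}2^d$ holds for all $n \ge 10$.

\item We did not optimize the exponent $0.55$ in Lemma \ref{lem_many}. If $3$ divides $n$, the three constant words and the words with $n/3$ occurrences of each letter form an $(n,2n/3)$-pair. All its coordinates are active, and its product has order $3^n/n$. So the exponent cannot exceed $1$. Does every ternary $(n,d)$-pair with all coordinates active satisfy $|\cA||\cB|=O(3^n/n)$?

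\item The proof uses the size of the alphabet in both directions. For $q \ge 4$, Lemma \ref{lem_one} fails, because $e_0-e_1$ is orthogonal to $e_2-e_3$. For $q=2$ that lemma holds, but a binary branching no longer contributes to the deficit. This is why the extremal pairs for Theorem \ref{thm_aep} can have all their coordinates active.
\end{itemize}

\end{document}
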